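\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,geometry}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Bin}{\operatorname{Bin}}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{ques}{Question}
\newtheorem{prop}{Proposition}

\title{Numerical semigroups of a given genus\\ and Frobenius number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove an asymptotic formula for the number $n_{f,g}$ of
numerical semigroups with Frobenius number $f$ and genus $g$, valid
uniformly over all possible pairs $(f,g)$. There are two phase
transitions, at $g/f=0.5232\ldots$ and $g/f=0.6225\ldots$. Between them,
\[ n_{f,g}\sim c\,\psi^{4g-3f/2}, \]
where $\psi^3=\psi+1$ and $c$ depends only on the parity of $f$. We also
describe the typical semigroup for every ratio $g/f$, answering two
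questions of Zhai. In particular, almost all semigroups satisfy $f<3m$,
where $m$ is the multiplicity, exactly when the limiting value of $g/f$
is at least $0.5232\ldots$.
\end{abstract}

\section{Introduction}

A \emph{numerical semigroup} is a subset $\Lambda$ of
$\N=\{0,1,2,\ldots\}$ that contains $0$, is closed under addition, and
omits only finitely many numbers, called its \emph{gaps}. We always
assume $\Lambda\ne\N$. The \emph{genus} $g$ is the number of gaps, the
\emph{Frobenius number} $f$ is the largest gap, and the
\emph{multiplicity} $m$ is the least positive element.

There are two standard ways to count these objects. Backelin
\cite{Backelin} showed that the number with Frobenius number $f$ is
asymptotic to a multiple of $2^{f/2}$, with a constant depending on the
parity of $f$. He also showed that the number of irreducible ones, those
of least possible genus, has order $2^{f/6}$. Zhai \cite{Zhai} proved
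conjectures of Bras-Amor\'os \cite{BA} and Zhao \cite{Zhao} by showing
that the number $n_g$ of genus $g$ is asymptotic to $S\varphi^g$, where
$\varphi$ is the golden ratio, and that almost all of these satisfy
$f<3m$. His paper closes by asking for a simpler proof and raising two
questions, which we paraphrase.

\begin{ques}\label{q1}
Do most numerical semigroups still satisfy $f<3m$ when they are counted
by other measures of complexity?
\end{ques}

\begin{ques}\label{q2}
Is there one limiting description of numerical semigroups that covers
counting by genus and counting by Frobenius number together?
\end{ques}

Bacher \cite{Bacher} and Zhu \cite{Zhu} gave new proofs of Zhai's
theorem, and Li \cite{Li} sharpened and extended Backelin's. The typical
semigroup of a given genus is studied in \cite{KY,Zhu,BKS}, and the
typical semigroup of a given Frobenius number in \cite{Singhal}. The
former has $g/f\approx0.691$, the latter has $g/f\approx0.75$, and both
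have $f\approx2m$. However, $g/f$ can lie anywhere between $\frac12$ and
$1$. We treat the whole range by estimating the number $n_{f,g}$ of
semigroups in which both invariants are prescribed.

It is convenient to change coordinates to
\[ h=\left\lfloor\frac{f-1}{2}\right\rfloor,\qquad
   k=f-g=|\Lambda\cap[1,f]|. \]
We call the sets $\{x,f-x\}$ with $1\le x\le h$ the \emph{pairs}. A
semigroup contains at most one member of each pair, so $0\le k\le h$.
Our main result is that $n_{f,g}$ is uniformly asymptotic, up to a
positive factor depending continuously on $k/h$ and on $f\bmod 6$, to
the coefficient $M(h,k)$ in
\begin{equation}\label{gf}
 \sum_{h,k}M(h,k)z^ht^k=
 \frac{1}{\bigl(1-(1+t)z\bigr)\bigl(1-t^2(1+2t)z^3\bigr)}.
\end{equation}
The first factor accounts for the growth rates $2^{f/2}$ and
$\varphi^g$, and the second for $2^{f/6}$. Their competition produces
three phases. Let $\psi=1.3247\ldots$ be the real root of
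$\psi^3=\psi+1$. Then the picture is as follows.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
 \lim g/f & \text{order of }n_{f,g} & \text{typical }f/m\\ \hline
 (0.6225\ldots,\,1) & \binom hk & 2\\
 (0.5232\ldots,\,0.6225\ldots) & \psi^{4g-3f/2}
   & \text{between $2$ and $3$}\\
 {[0.5,\,0.5232\ldots)} & \binom{\lfloor h/3\rfloor}{h-k}2^{k-2h/3} & 3
\end{array}
\]

For every $(f,g)$, a typical semigroup consists of a bounded ``core''
together with positions that can be filled freely, and the core has a
limiting distribution. This answers Question \ref{q2}. For measures of
complexity depending on $f$ and $g$, the answer to Question \ref{q1} is
no in general, and $5g-2f$ is a counterexample. It becomes yes if $3m$ is
replaced by $3m+j$, with $j\to\infty$ arbitrarily slowly.

The proof uses none of the counting theorems above, and it yields them
as special cases. One of our two reductions to the core is due to
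Backelin and Zhao. To bound the number of cores we use a simple container
argument, in the spirit of Kleitman and Winston \cite{KW} and of the
proofs of the Cameron--Erd\H{o}s conjecture by Green \cite{Green} and
Sapozhenko \cite{Sap}.

Section 2 defines cores. Section 3 states the results precisely and
derives them from a lemma saying that large cores are rare. Sections 4
and 5 prove that lemma, and Section 6 discusses what remains open.

\section{The core of a semigroup}

Intervals will always mean intervals of integers. Every subset of
$(f/2,f)$, together with $0$ and all integers above $f$, is a semigroup.
So exactly $\binom hk$ of the semigroups counted by $n_{f,g}$ have
$f<2m$. We call these \emph{elementary}. Since $m$ never divides $f$,
all others have $f>2m$. We shrink them in two steps.

\subsection{Removing free positions}

The first step is the reduction of \cite{Backelin,Zhao}.

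\begin{lem}\label{singles}
Let $2m<f<3m$ and $b=3m-f-1$. A semigroup with multiplicity $m$ and
Frobenius number $f$ is equivalent to the following data: a semigroup
with multiplicity $m-b$ and Frobenius number $f-2b=3(m-b)-1$, and a
string in $\{0,1\}^b$. Passing to the smaller semigroup lowers $k$ by the
number of ones in the string.
\end{lem}
\begin{proof}
Split $[m,f]$ into $[m,f-m]$, $(f-m,2m)$ and $[2m,f]$. If two positive
elements have sum at most $f$, they lie in the first interval and their
sum lies in the third. So closure under addition places no condition on
the $b$ positions of the middle interval, which we record in the string.
Closure is also unaffected by deleting those positions and translating
the first and third intervals by $-b$ and $-2b$.
\end{proof}

Now suppose that $f\ge3m-1$. Let $f'$ be the largest gap below $f$, and
put
\[ \ell=\max(m,\,f'-m). \]
Since $f-m$ is a gap, we have $\ell\ge f-2m$.

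\begin{lem}\label{pairs}
Let $a\ge0$. A semigroup with $f\ge3m-1$ and $\ell=h-a$ is equivalent to
the following data: a semigroup with $f\ge3m-1$ and $\ell=h$, and a
string in $\{\circ,\triangleleft,\triangleright\}^a$. Passing to the
second semigroup lowers $m$ by $2a$, $f$ by $6a$, and $k$ by $2a+x$,
where $x$ is the number of letters other than $\circ$.
\end{lem}
\begin{proof}
Take positive integers with $\max(m,f-2m)\le\ell<f/2$, and split
$[m,m+\ell]$ into
\[ I_1=[m,\ell],\qquad I_2=(\ell,f-\ell),\qquad I_3=[f-\ell,m+\ell]. \]
Let $\Lambda\ni0$ be a subset of $\N$ with least positive element $m$
that omits $f$ and contains every other integer above $m+\ell$. It is a
semigroup with the given value of $\ell$ if and only if
\begin{enumerate}
\item[(i)] $p+q\in\Lambda$ whenever $p,q\in\Lambda\cap I_1$ and
 $p+q\le m+\ell$;
\item[(ii)] $f-p\notin\Lambda$ whenever $p\in\Lambda\cap I_1$;
\item[(iii)] $\ell=m$ or $m+\ell\notin\Lambda$;
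\item[(iv)] no two elements of $\Lambda\cap I_2$, equal or not, sum to $f$.
\end{enumerate}
Because $\ell\ge f-2m$, the numbers $p+q$ and $f-p$ here lie in $I_3$.
So (i)--(iii) involve only $I_1$ and $I_3$. Condition (iv) says that
$f/2\notin\Lambda$ and that each of the $a=h-\ell$ pairs in $I_2$
contributes nothing, its smaller member, or its larger member. We record
these choices as $\circ,\triangleleft,\triangleright$.

Delete those pairs, and translate $I_1$ by $-2a$, $I_3$ by $-4a$, and $f$
by $-6a$. This preserves (i)--(iii) and the quantities $\ell-m$, $f-3m$
and $\ell-f+2m$, and it makes $\ell=h$. The new multiplicity is positive,
since $2a\le f-1-2\ell\le m-1$. The interval $(m+\ell,f)$, which lies in
the semigroup, loses $2a$ elements. The operation can be reversed for
any string.
\end{proof}

\subsection{Cores and words}

A \emph{core} is a numerical semigroup with $f\ge3m-1$ and $\ell\ge h$.
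We say that it \emph{admits binary letters} if $f=3m-1$, and that it
\emph{admits ternary letters} if $\ell=h$.

A \emph{word} is a string of $a$ ternary letters
$\circ,\triangleleft,\triangleright$ followed by a string of $b$ binary
letters $0,1$. Let $x$ be the number of ternary letters other than
$\circ$, and let $y$ be the number of ones. The \emph{parameters} of the
word are $(3a+b,\,2a+x+y)$. By \eqref{gf}, the number of words with
parameters $(h,k)$ is
\begin{equation}\label{Msum}
 M(h,k)=\sum_{\substack{3a+b=h\\ 2a+x+y=k}}2^x\binom ax\binom by .
\end{equation}
This is positive for $0\le k\le h$ and zero otherwise. Apply Lemma
\ref{singles} if $f<3m$, and then Lemma \ref{pairs} if $\ell\le h$. The
result is the following bijection.

\begin{prop}\label{bij}
Non-elementary semigroups correspond bijectively to choices of a core
$\Gamma$ and a word using only letters admitted by $\Gamma$. Under this
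correspondence,
\[ f=f(\Gamma)+6a+2b,\qquad m=m(\Gamma)+2a+b,\qquad
   k=k(\Gamma)+2a+x+y. \]
In particular, $f>3m$ if and only if $\Gamma$ does not admit binary
letters, and then $f-3m=f(\Gamma)-3m(\Gamma)$.
\end{prop}

Let $M_\Gamma(h,k)\le M(h,k)$ count the words with parameters $(h,k)$
that $\Gamma$ admits. Then
\begin{equation}\label{exact}
 n_{f,g}=\binom hk+\sum_{f(\Gamma)\equiv f\ (\mathrm{mod}\ 2)}
 M_\Gamma\bigl(h-h(\Gamma),\,k-k(\Gamma)\bigr).
\end{equation}

\section{The main result}

\begin{thm}\label{main}
There are continuous functions $C_0,\ldots,C_5\colon[0,1]\to(0,\infty)$
such that
\[ n_{f,g}=\bigl(C_{f\bmod6}(k/h)+o(1)\bigr)\,M(h,k) \]
as $f\to\infty$, uniformly over all $g$ with $0\le k\le h$.
\end{thm}

The phase transitions occur when $k/h$ equals
\[ s_1=\psi^{-1}=0.7548\ldots\qquad\text{or}\qquad
   s_2=\tfrac23(1+\psi^{-3})=0.9534\ldots. \]
If $k/h\to s$ then $g/f\to1-s/2$, which gives the values in the
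introduction. For $s\in[0,1]$ define continuous functions $\theta$ and
$u$ by
\[ \bigl(\theta(s),u(s)\bigr)=\begin{cases}
 (0,\ s)&\text{if }s\le s_1,\\
 \bigl(\frac{s-s_1}{s_2-s_1},\ s_1\bigr)&\text{if }s_1\le s\le s_2,\\
 \bigl(1,\ \frac{3s-2}{4-3s}\bigr)&\text{if }s\ge s_2.
\end{cases} \]

\begin{thm}\label{typical}
Choose a semigroup uniformly among those counted by $n_{f,g}$.
\begin{enumerate}
\item[(a)] We have $\Pr(f\ge3m+j)=O(1/j)$, uniformly in $f$, $g$ and
 $j\ge1$.
\item[(b)] If $k\to\infty$ and $k/h\to s$, then $f/m\to6/(3-\theta(s))$
 in probability.
\item[(c)] Let $f\to\infty$ and $k/h\to s$. If $s\le s_2$, then
 $\Pr(f<3m)\to1$. If $s>s_2$, this probability is eventually bounded
 away from both $0$ and $1$.
\end{enumerate}
\end{thm}

In this section we deduce both theorems from the next lemma, whose proof
occupies Sections 4 and 5.

\begin{lem}\label{key}
For an absolute constant $C$, the number of cores with Frobenius number
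$f$ and genus $g$ is at most
\[ Ch^{-2}\binom hk+Ch^{-3}M(h,k). \]
\end{lem}

\subsection{Estimating $M(h,k)$}

For $u\in[0,1]$, put
\[ u'=\frac{2u}{1+u},\qquad R=u^2(1+u),\qquad \rho=\max(1,R^{1/3}),\]
\[ \Delta=2+u'-3u=\frac{(1-u)(2+3u)}{1+u}. \]
Note that $R=1$ exactly when $u=s_1$. With the convention $0^0=1$, each
term of \eqref{Msum} satisfies
\begin{equation}\label{tilt}
 2^x\binom ax\binom by\,u^k(1-u)^{h-k}
 =R^a\,\Pr\bigl(\Bin(a,u')=x\bigr)\Pr\bigl(\Bin(b,u)=y\bigr).
\end{equation}
Since $R^a\le\rho^h$, it follows that for every $u$,
\begin{equation}\label{upper}
 M(h,k)\,u^k(1-u)^{h-k}\le(h+1)\rho^h .
\end{equation}
When $u=u(s)$ and $\theta=\theta(s)$, checking the three cases gives
\begin{equation}\label{saddle}
 s=u+\theta\Delta/3,\qquad R^{\theta/3}=\rho .
\end{equation}

\begin{lem}\label{lln}
If $h\ge2$ and $u=u(k/h)$, then
$M(h,k)u^k(1-u)^{h-k}=\rho^he^{O(\log h)}$. Moreover, if $h\to\infty$ and
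$k/h\to s$, then all but $o(M(h,k))$ of the words with parameters $(h,k)$
satisfy
\[ 3a=\theta(s)h+o(h),\qquad x=u'a+o(h),\qquad y=ub+o(h). \]
\end{lem}
\begin{proof}
The upper bound is \eqref{upper}. For the lower bound, let
$\theta=\theta(k/h)$, $a=\lfloor\theta h/3\rfloor$ and $b=h-3a$. By
\eqref{saddle}, $2a\le k$ and $2a+u'a+ub=k+O(1)$. So \eqref{Msum} has a
nonzero term with $x=u'a+O(1)$ and $y=ub+O(1)$. By Stirling's formula its
logarithm is
\[ \tfrac{\theta h}{3}\bigl(H(u')+u'\log2\bigr)+(1-\theta)hH(u)+O(\log h), \]
where $H(p)=-p\log p-(1-p)\log(1-p)$. The case $k=0$ is trivial.
Otherwise $u>0$, and
\[ H(u')+u'\log2=\log R-(2+u')\log u-(1-u')\log(1-u), \]
with $0\log0=0$. By \eqref{saddle}, the logarithm of our term is therefore
$h\log\rho-k\log u-(h-k)\log(1-u)+O(\log h)$, as required.

Combining this with \eqref{tilt} and Hoeffding's inequality, we may
discard the words in which $|x-u'a|$ or $|y-ub|$ exceeds $h^{3/5}$. Every
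word satisfies
\begin{equation}\label{linear}
 k=uh+\Delta a+(x-u'a)+(y-ub).
\end{equation}
If $s<1$, then $\Delta$ is bounded away from zero, and comparison with
\eqref{saddle} gives $3a=\theta(s)h+o(h)$. If $s=1$, then $\rho^3\to2$.
The words with $3a<(1-\epsilon)h$ then have $R^a\le\rho^{(1-\epsilon)h}$,
so they are negligible by \eqref{tilt}.
\end{proof}

\begin{lem}\label{ratio}
Fix $r\in\{0,1,2\}$ and $0\le j\le i$. Let $h\to\infty$ with
$h\equiv r\pmod3$ and $k/h\to s$, and put $u=u(s)$. Then
\[ \frac{M(h-i,k-j)}{M(h,k)}\longrightarrow
   u^j(1-u)^{i-j}\rho^{-3\lceil(i-r)/3\rceil}. \]
\end{lem}
\begin{proof}
The ratio is the proportion of words ending in a prescribed binary string
of length $i$ with $j$ ones. In particular, it lies in $[0,1]$. If
$\theta(s)=0$, Lemma \ref{lln} gives $b\to\infty$ and $y/b\to u$ for
almost all words. Given $b$ and $y$, the binary letters are in uniformly
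random order. So the ratio tends to $u^j(1-u)^{i-j}$, and here $\rho=1$.

Suppose that $\theta(s)>0$, so that $u>0$ and $\rho^3=R$. Pass to any
subsequence along which all the ratios converge, and call the limits
$L(i,j)$. Now almost all words have $a\to\infty$ and $x/a\to u'$. So the
proportions beginning with $\circ$ and with $\triangleleft$ tend to
$1-u'$ and $u'/2$. Applying this to the parameters $(h-i,k-j)$ gives
\[ L(i+3,j+2)=(1-u')L(i,j),\qquad L(i+3,j+3)=\tfrac{u'}2L(i,j). \]
(When $k-j>h-i$, all the counts involved are zero.)

For $j<i$, these give two expressions for $L(i+3,j+3)$, whence
$(1-u)L(i,j+1)=uL(i,j)$. So we may write $L(i,j)=u^j(1-u)^{i-j}L_i$, and
the second relation becomes $L_{i+3}=L_i/R$. If $3\nmid h-i$, every word
with first parameter $h-i$ ends in a binary letter. Then
$L(i,i)=L(i+1,i)+L(i+1,i+1)$, that is, $L_i=L_{i+1}$. Together with
$L_0=1$, these relations force $L_i=R^{-\lceil(i-r)/3\rceil}$.
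\end{proof}

\subsection{Estimating $n_{f,g}$}

\begin{lem}\label{tail}
The cores with $h(\Gamma)=i$ contribute $O(i^{-2}M(h,k))$ to
\eqref{exact}, with an absolute implied constant.
\end{lem}
\begin{proof}
Fix $a,b$ with $3a+b=i$. Adding $a$ ternary letters to the front of a
word and $b$ binary letters to its end is injective. Using this first for
$a=0$, and then for all $a\le i/3$, we obtain
\[ \sum_j\binom ijM(h-i,k-j)\le M(h,k), \]
\[ \sum_jM(i,j)M(h-i,k-j)\le\Bigl(\frac i3+1\Bigr)M(h,k). \]
The cores in question all have the same Frobenius number, so the claim
follows from Lemma \ref{key} and $M_\Gamma\le M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f\to\infty$ in a fixed class modulo $6$, with $k/h\to s$. Then
$r=h\bmod3$ is fixed. Put $u=u(s)$. The numbers of purely binary and
purely ternary words are, respectively,
\[ M(h,k)-M(h-3,k-2)-2M(h-3,k-3), \]
\[ M(h,k)-M(h-1,k)-M(h-1,k-1). \]
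By Lemma \ref{ratio}, it follows that $\binom hk/M(h,k)\to\max(1-R,0)$.
Likewise, for a core with $h(\Gamma)=i$ and $k(\Gamma)=j$, the term of
\eqref{exact} divided by $M(h,k)$ tends to
\[ \pi_\Gamma(s)=u^j(1-u)^{i-j}\rho^{-3\lceil(i-r)/3\rceil}\,\chi_\Gamma, \]
where
\[ \chi_\Gamma=\begin{cases}
 1&\text{if $\Gamma$ admits both kinds of letter},\\
 \max(1-R,0)&\text{if it admits only binary letters},\\
 1-\rho^{-3}&\text{if it admits only ternary letters and }
   i\equiv r\ (\mathrm{mod}\ 3),\\
 0&\text{otherwise}.
\end{cases} \]
By Lemma \ref{tail} we may sum these limits, so that
\begin{equation}\label{const}
 \frac{n_{f,g}}{M(h,k)}\longrightarrow C_{f\bmod6}(s):=\max(1-R,0)
 +\sum_{f(\Gamma)\equiv f\ (\mathrm{mod}\ 2)}\pi_\Gamma(s).
\end{equation}
The bound of Lemma \ref{tail} passes to the limit. Hence the series
converges uniformly in $s$, and its sum is continuous. Since
\eqref{const} holds along every sequence with $k/h$ convergent,
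compactness gives uniformity in $g$.

If $R<1$, the first term of \eqref{const} is positive. If $R\ge1$, then
$u>0$, and we use the cores
\[ \{0,2,4\}\cup(5,\infty),\qquad\{0,3,6,7\}\cup(8,\infty). \]
There is one for each parity of $f$. Both admit both kinds of letter and
have $k=h$, so both have $\pi_\Gamma(s)>0$.
\end{proof}

The proof also shows that the core of a random semigroup equals $\Gamma$
with limiting probability $\pi_\Gamma(s)/C_{f\bmod6}(s)$. Together with
the probability of being elementary, these limits sum to $1$. Given the
core, the word is uniform among the admitted words with the right
parameters. This is the limiting description sought in Question
\ref{q2}.

\begin{cor}\label{phases}
Let $f\to\infty$ in a fixed class modulo $6$, with $k/h\to s$. Then for a
constant $c>0$ depending only on $s$ and the class,
\[ n_{f,g}\sim\begin{cases}
 c\binom hk&\text{if }s<s_1,\\[2pt]
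 c\,\psi^{4g-3f/2}&\text{if }s_1<s<s_2,\\[2pt]
 c\binom{\lfloor h/3\rfloor}{h-k}2^{k-2h/3}&\text{if }s>s_2.
\end{cases} \]
In the second case, $c$ depends only on the parity of $f$.
\end{cor}
\begin{proof}
If $s<s_1$, we saw that $\binom hk/M(h,k)\to1-R>0$. If $s>s_2$, the
number of purely ternary words with parameters $(h-r,k-r)$ is
$\binom{\lfloor h/3\rfloor}{h-k}2^{\lfloor h/3\rfloor-h+k}$. By Lemma
\ref{ratio}, its ratio to $M(h,k)$ tends to $u^r(1-1/R)>0$.

If $s_1<s<s_2$, then $u=\psi^{-1}$, $1-u=\psi^{-5}$ and $R=\rho=1$. So
\eqref{const} depends only on the parity of $f$. Sum \eqref{tilt} over
$a$ and $x$. The point $(x-u'a,\,y-ub)$ runs over a translate of a fixed
lattice of covolume $\Delta$. Points with a coordinate exceeding
$h^{3/5}$ in absolute value contribute $o(1)$. For the others,
\eqref{linear} gives $a\sim\theta h/3$ and $b\sim(1-\theta)h$. The de
Moivre--Laplace theorem turns their sum into a Riemann sum for a Gaussian
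density, with limit $1/\Delta$. Hence $M(h,k)\sim\psi^{5h-4k}/\Delta$.
Finally, $5h-4k$ differs from $4g-3f/2$ by $5/2$ or $5$, according to the
parity of $f$.
\end{proof}

\subsection{The typical semigroup}

\begin{proof}[Proof of Theorem \ref{typical}]
Since $n_{f,g}\ge\binom hk\ge1$, Theorem \ref{main} implies that
$n_{f,g}/M(h,k)$ is bounded below by an absolute positive constant. So by
Lemma \ref{tail}, the probability of having a core with $h(\Gamma)\ge i$
is $O(1/i)$. If $f\ge3m+j$, then Proposition \ref{bij} gives
$h(\Gamma)\ge j/2$. This proves (a).

For (b), it suffices to consider each core separately, along with the
elementary semigroups. For a fixed core, $m=h-a+O(1)$. By Lemma
\ref{lln}, all but $o(M(h,k))$ of its words have $3a=\theta(s)h+o(h)$,
which gives the stated limit. The elementary semigroups are negligible
unless $s<s_1$. In that case $\theta(s)=0$, and the least element of a
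random $k$-subset of $(f/2,f)$ is $f/2+o(f)$ in probability.

For (c), we may fix $f\bmod6$. If $s\le s_2$, then $\rho=1$, so
$\pi_\Gamma(s)=0$ for every core not admitting binary letters. Hence
$\Pr(f>3m)\to0$. Suppose that $s>s_2$. The two cores displayed above show
that $\Pr(f<3m)$ has a positive limit. Choose $f_0\in[22,27]$ congruent
to $f$ modulo $6$, and consider
\[ 7\N\cup\{p>f_0/2: f_0-p\notin7\N\}. \]
This is a semigroup with multiplicity $7$ and Frobenius number $f_0$. It
has $k=h$ and $\ell=f_0-14\le h$. Its core $\Gamma$ therefore admits only
ternary letters, and satisfies $k(\Gamma)=h(\Gamma)$ and
$f(\Gamma)\equiv f\pmod6$. Thus $\pi_\Gamma(s)>0$, and $\Pr(f>3m)$ has a
positive limit as well.
\end{proof}

The quantity $5g-2f$ always lies between $g$ and $3g$, so it measures
complexity on the same scale as the genus. It nevertheless gives a
negative answer to Question \ref{q1}.

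\begin{cor}
Among the numerical semigroups with $5g-2f=n$, we have $f/m\to3$ in
probability as $n\to\infty$, and the proportion with $f>3m$ is eventually
bounded away from zero.
\end{cor}
\begin{proof}
Let $F(s,u)=\log\rho-s\log u-(1-s)\log(1-u)$ and $\sigma(s)=F(s,u(s))$.
The function $\sigma$ is continuous, and $\sigma(s)=\min_uF(s,u)$ by
Lemma \ref{lln} and \eqref{upper}. With $s=k/h$ we have
$n=(6-5s)h+O(1)$, so
\[ \log n_{f,g}=n\,\frac{\sigma(s)}{6-5s}+O(\log n). \]
There are $O(n)$ possible pairs $(f,g)$, and their values of $s$ become
dense in $[0,1]$. By Theorem \ref{typical}, it suffices to show that every
maximizer of $\sigma(s)/(6-5s)$ exceeds $s_2$.

Taking $u=\psi^{-1}$ gives $\sigma(s)\le(5-4s)\log\psi$, with equality at
$s_2$. For $s$ slightly above $s_2$, the inequality
$\sigma(s_2)\le F(s_2,u(s))$ gives
\[ \sigma(s)\ge\sigma(s_2)+(s-s_2)\log\frac{1-u(s)}{u(s)}
   =(5-4s)\log\psi+o(s-s_2). \]
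Since $(5-4s)/(6-5s)$ has positive derivative, the claim follows.
\end{proof}

\section{Some technical preliminaries}

We begin the proof of Lemma \ref{key} by showing that a small amount of
information determines a semigroup outside a set of controlled size. From
now on, $o(f)$ denotes a quantity bounded in terms of $f$ alone.

\begin{lem}\label{containers}
For each $f$ there is a family of $e^{o(f)}$ triples $(I,G,\mu)$ with the
following properties. The sets $I$ and $G$ are disjoint subsets of
$[1,f]$, the number $\mu$ is a positive integer, and
\[ G\subseteq(\mu,f)\setminus\{f/2\},\qquad |G|\le\mu+o(f). \]
Every semigroup $\Lambda$ with Frobenius number $f$ satisfies
$I\subseteq\Lambda\cap[1,f]\subseteq I\cup G$ for some triple in the
family.
\end{lem}
\begin{proof}
Let $D=\lceil f^{1/4}\rceil$, let $Y$ consist of the $D^2$ smallest
positive elements of $\Lambda$, and let $\mu=\max Y$. For
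$Z\subseteq\Lambda$, let $J$ be the semigroup generated by $Y$, $Z$ and
$(f,\infty)$. Start with $Z$ empty. As long as some $p\in\Lambda$ has
$|(p+Y)\setminus J|\ge D$, add such a $p$ to $Z$. Each step adds at least
$D$ elements of $[1,f]$ to $J$, so the process stops with $|Z|\le f/D$.
The number of possibilities for $(Y,Z)$ is at most
\[ (f+D^2)^{D^2}(f+1)^{f/D}=e^{o(f)}. \]

Put $I=J\cap[1,f]$. Let $G$ be the set of $p\in(\mu,f)\setminus\{f/2\}$
such that $p\notin J$ and $|(p+Y)\setminus J|<D$. These sets depend only
on $(Y,Z)$, and the stopping rule gives
$I\subseteq\Lambda\cap[1,f]\subseteq I\cup G$.

By averaging, there is $q\in Y$ such that $p+q\in J$ for all but at most
$f/D$ of the elements $p\in G$. No two of the remaining elements are
congruent modulo $q$, since the larger would then lie in $J$. Hence
$|G|\le q+f/D\le\mu+f/D$.
\end{proof}

Fix such a triple and a number $u\in[\frac15,1]$. Define the
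\emph{weight} of a semigroup to be $u^k(1-u)^{h-k}$. A \emph{state} of a
pair $P$ is a subset of $P\cap(I\cup G)$ that contains $P\cap I$ and has
at most one element. Give a state weight $u$ if it is nonempty and $1-u$
otherwise. A semigroup covered by the triple is determined by its states,
and its weight is the product of theirs.

Put $v=\max(u,1-u)$ and $\kappa=\rho/v$. Then
\begin{equation}\label{kappa}
 \tfrac54\le\kappa\le2,\qquad 1\le v\kappa,\qquad 1+u\le v\kappa^3 .
\end{equation}
Indeed, for $u\le s_1$ we have $\kappa=1/v$ and
$\frac12\le v\le\frac45$, while for $u\ge s_1$ we have
$\kappa^3=1+1/u\in[2,3]$. The second inequality says that $\rho\ge1$. The
third says that $v^2(1+u)\le\rho^3$. Its left side equals $R$ when
$u\ge\frac12$ and is at most $1$ otherwise.

The \emph{type} of a pair is the number of its members in $G$. We assign
pairs of types $0$, $1$, $2$ the \emph{budgets} $v$, $v\kappa$,
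$v\kappa^3$.

\begin{lem}\label{budget}
The total weight of the states of a pair is at most its budget. Suppose
further that $p_1,p_2\in G$ lie in different pairs, with budgets
$B_1,B_2$, and that one of the four patterns of membership of $p_1,p_2$
is forbidden. Then the permitted states of these two pairs have total
joint weight at most $\frac{24}{25}B_1B_2$.
\end{lem}
\begin{proof}
For types $0$, $1$, $2$, the total weights are at most $v$, $1$, $1+u$.
So the first claim follows from \eqref{kappa}.

Let $b_i$ be the total weight of the states in which $p_i$ agrees with the
forbidden pattern, and let $c_i$ be that of the other states. Prescribing
whether $p_i$ is present leaves weight at most $v$ in type $1$, and at
most $1\le v\kappa$ in type $2$. Thus $c_i\le B_i/\kappa\le\frac45B_i$.
Since $b_i+c_i\le B_i$, the permitted weight is
\[ c_1(b_2+c_2)+b_1c_2\le B_1B_2-(B_1-c_1)(B_2-c_2)
   \le\tfrac{24}{25}B_1B_2. \qedhere \]
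\end{proof}

\section{Proof of Lemma \ref{key}}

We may assume that $f$ is large. A core then has $m\le(f+1)/3<h$, so the
condition $\ell\ge h$ means that $f'\ge m+h$.

\begin{lem}\label{weight}
There is an absolute constant $c>0$ such that, for all large $f$ and all
$u\in[\frac15,1]$, the cores with Frobenius number $f$ have total weight
at most $e^{-cf}\rho^h$.
\end{lem}
\begin{proof}
At the cost of a factor $e^{o(f)}$, we may fix $m$, $f'$ and a triple
$(I,G,\mu)$ from Lemma \ref{containers}. Let there be $\alpha$ pairs of
type $2$ and $\beta$ of type $1$, so that $|G|=2\alpha+\beta$. The product
of all the budgets is
\[ v^h\kappa^{3\alpha+\beta}=\rho^h\kappa^{3\alpha+\beta-h}. \]
If $\alpha=0$, then $3\alpha+\beta\le h$. Otherwise $\alpha\le h-\mu$,
because the smaller member of a type $2$ pair lies in $(\mu,h]$. Adding
$|G|\le\mu+o(f)$, we find in either case that
\begin{equation}\label{extremal}
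 3\alpha+\beta\le h+o(f).
\end{equation}

Let $\delta=1/100$. If $3\alpha+\beta\le h-\delta f$, we are done by
Lemma \ref{budget} and \eqref{kappa}. So suppose that
$3\alpha+\beta>h-\delta f$. Call two elements of $G$ a \emph{link} if they
lie in different pairs and some pattern of their membership occurs in none
of the cores under consideration. We claim that there are at least
$\delta f-2$ links, with each element of $G$ used at most twice.

\medskip
\noindent\textbf{Case $|G|\ge m+\delta f$.} In each residue class modulo
$m$, join consecutive elements $p<p'$ of $G$. This produces at least
$|G|-m$ joins, and for each of them the pattern $p\in\Lambda$,
$p'\notin\Lambda$ is impossible. A join with $p+p'=f$ has
$2p\equiv f\pmod m$. There are at most two such residue classes, and each
contains at most one such join. The other joins are links.

\medskip
\noindent\textbf{Case $|G|<m+\delta f$.} We have
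$|G|\ge\frac23(3\alpha+\beta)\ge(\frac13-\frac23\delta)f-O(1)$. For large
$f$ it follows that
\[ \mu\ge(\tfrac13-\delta)f,\qquad f'\ge m+h\ge(\tfrac56-2\delta)f. \]
Since $m\le(f+1)/3$, we also have
\[ \alpha=(3\alpha+\beta)-|G|\ge(\tfrac16-2\delta)f-O(1). \]
The $2\alpha$ members of the type $2$ pairs all lie between
$(\frac13-\delta)f$ and $(\frac23+\delta)f$. So at most $6\delta f+O(1)$
integers in that range are missing from $G$.

The sets $\{p,f'-p\}$ with $f/3<p<f'/2$ are disjoint and lie in
$(f/3,2f/3)$. There are at least $(\frac1{12}-\delta)f-O(1)$ of them.
Hence at least $(\frac1{12}-7\delta)f-O(1)\ge\delta f$ of them lie in
$G$. Each of these is a link, since $f'$ is a gap different from $f$.

\medskip
This proves the claim. Each pair meets at most four of our links, so each
link shares a pair with at most six others. We can therefore choose at
least $(\delta f-2)/7$ links, no two of which meet a common pair. By Lemma
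\ref{budget}, \eqref{kappa} and \eqref{extremal}, the total weight is at
most
\[ \rho^h\,2^{o(f)}\left(\tfrac{24}{25}\right)^{(\delta f-2)/7}.
   \qedhere \]
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
If $k>h/5$, then $u=u(k/h)\ge\frac15$. By Lemmas \ref{weight} and
\ref{lln}, the number of cores is at most $e^{-cf+O(\log h)}M(h,k)$,
which suffices.

Now let $k\le h/5$. A core contains $m$ and $2m$, so we may assume that
$k\ge2$. Given $m$ and $f$, a semigroup is determined by how many elements
of $[1,f]$ it has in each residue class modulo $m$. The class of $0$ has
$\lfloor f/m\rfloor$ elements, and the rest are distributed among $m-1$
classes. If $f=3m-1$, this leaves at most $\binom{k+m-4}{k-2}$
possibilities. If $f>3m$, it leaves at most $\binom{k+m-5}{k-3}$, and none
when $k=2$.

Let $m_0=\lfloor(f+1)/3\rfloor\le\frac23h+1$, and note that
$k+m_0-4\le\frac{13}{15}(h-2)$. Summing over $2\le m\le m_0$, we find that
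the number of cores is at most
\[ 2\binom{k+m_0-4}{k-2}
 \le2\Bigl(\frac{13}{15}\Bigr)^{k-2}\binom{h-2}{k-2}
 =2\Bigl(\frac{13}{15}\Bigr)^{k-2}\frac{k(k-1)}{h(h-1)}\binom hk . \]
This is $O\bigl(h^{-2}\binom hk\bigr)$, which completes the proof.
\end{proof}

\section{Conclusions}

The classical counting theorems correspond to three values of $u$. At
$u=1$, Corollary \ref{phases} with $k=h$ gives the order $2^{f/6}$ for
irreducible semigroups. At $u=\frac12$ and $u=\varphi^{-1}$, the weight
$u^k(1-u)^{h-k}$ equals $2^{-h}$ and $\varphi^{-(2h-k)}$, and $2h-k$ is
$g-1$ or $g-2$. In both cases $R<1$, so \eqref{tilt} shows that the sums
at fixed $f$ and at fixed $g$ concentrate at $k/h=u$. There the constant
\eqref{const} depends only on the parity of $f$, and \eqref{gf}
specializes to
\[ \frac1{(1-2z)(1-3z^3)}\qquad\text{and}\qquad
   \frac1{(1-w-w^2)(1-2w^3-w^4)}. \]
The dominant poles give the theorems of Backelin and Zhai. The two ways of
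counting lead to similar typical semigroups because $\frac12$ and
$\varphi^{-1}$ are both less than $\psi^{-1}$.

Our results are asymptotic, and they do not settle the best-known exact
problems in the subject. Liu \cite{Liu} has proved that $n_{g+1}\ge n_g$
for all $g$, but the method here does not give Bras-Amor\'os's stronger
inequality $n_{g+2}\ge n_{g+1}+n_g$. Nor does it address the finitely many
possible exceptions to Wilf's conjecture left by Svoray \cite{Svoray}. We
have also made no attempt to evaluate the series \eqref{const}
numerically. That would require an effective form of Lemma \ref{weight}
with much better constants.

\end{document}
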